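\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,latexsym}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}


\title{On rational words and cyclic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A group-word $w$ is rational if, in every finite group $G$, it takes the values $g$ and $g^e$ equally often whenever $e$ is prime to $|G|$. It is weakly rational if it takes either both of these values or neither. Guralnick and Shumyatsky used character theory to show that each of the two properties passes from $w$ to $[w,x_0]$. We derive their theorem from a single count of cyclic shifts modulo a prime. We also recover their corollary that the word $[\dots[x_1^{n_1},x_2]^{n_2},\dots,x_k]^{n_k}$ is concise in residually finite groups, in an explicit form: if it takes at most $m$ values in such a group, then the verbal subgroup has order at most $3^{m-1}$.
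\end{abstract}
\maketitle

For a group-word $w=w(x_1,\dots,x_r)$ and a group $G$, write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup that they generate. The word is concise in a class of groups if no group $G$ of the class has $G_w$ finite and $w(G)$ infinite. Answering a question of P. Hall, Ivanov \cite{ivanov} found a word that is not concise in the class of all groups. For the corresponding question about residually finite groups see \cite[p.\ 15]{Se}. Guralnick and Shumyatsky \cite{GS} approached that question through the following two notions.

When $G$ is finite, let $N_w(g)$ be the number of tuples in $G^r$ at which $w$ takes the value $g$. The word $w$ is {\it rational} if $N_w(g)=N_w(g^e)$ for all finite groups $G$, all $g\in G$ and all integers $e$ prime to $|G|$. It is {\it weakly rational} if, for all such $G$, $g$ and $e$, the numbers $N_w(g)$ and $N_w(g^e)$ are both zero or both positive. The main theorem of \cite{GS} says that $[w,x_0]$ inherits either property from $w$. The proof there applies a Galois automorphism of a cyclotomic field to the character formula for the class multiplication coefficients.

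The purpose of this note is to prove that theorem (Theorem \ref{main} below) by an argument that needs nothing beyond the definition of a group ring. In particular, it uses no characters, no Galois theory and no theorem on primes in progressions. For completeness we also prove the application to conciseness, in Lemma \ref{concise} and Corollary \ref{cor}.

We write $a^x=x^{-1}ax$ and $[a,x]=a^{-1}a^x$. We often use the fact that $g\mapsto g^e$ permutes a finite group whose order is prime to $e$. The first lemma is a familiar variant of Euclid's argument (cf.\ \cite[Lemma 1]{GS} and \cite[\S2]{Heus}).

\begin{lemma}\label{euclid}
Let $n$ and $M$ be positive integers. Every integer $e$ prime to $n$ is congruent modulo $n$ to a product of primes greater than $M$.
\end{lemma}

\begin{proof}
We may take $e>0$. Let $d$ be the product of the primes $q\leq M$ that do not divide $e$. Each prime $q\leq M$ divides exactly one of $e$ and $nd$, so it does not divide $e+nd$.
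\end{proof}

The next lemma is \cite[Lemma 2]{GS} with an explicit bound, and it is needed only for the corollary. In place of Schur's theorem we use the reordering argument behind Dietzmann's lemma \cite[14.5.7]{rob}.

\begin{lemma}\label{concise}
If a weakly rational word $w$ takes at most $m$ values in a residually finite group $G$, then $|w(G)|\leq 3^{m-1}$.
\end{lemma}

\begin{proof}
Any finite subset of $w(G)$ maps injectively into the verbal subgroup of some finite quotient of $G$, and $w$ takes at most $m$ values in that quotient. So let $G$ be finite. Let $H_1,\dots,H_t$ be the distinct subgroups $\langle g\rangle$ with $1\neq g\in G_w$. They generate $w(G)$ and are permuted by conjugation.

Write an element of $w(G)$ as $h_1\cdots h_s$ with $h_j\in H_{i_j}$, choosing $s$ minimal and then $(i_1,\dots,i_s)$ lexicographically least. If $i_j=i_{j+1}$, two factors could be merged. If $i_j>i_{j+1}$, replacing $h_jh_{j+1}$ by $h_{j+1}h_j^{h_{j+1}}$ would lower the sequence of indices. Hence $i_1<\dots<i_s$, and so $w(G)=H_1\cdots H_t$.

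By Lemma \ref{euclid}, with $n=|g|$ and $M=|G|$, every generator of $\langle g\rangle$ equals $g^e$ for some $e$ prime to $|G|$. Thus all generators of all the $H_i$ are nontrivial $w$-values. Since $1\in G_w$, we get $\sum_i\phi(|H_i|)\leq m-1$, where $\phi$ is Euler's function. Every prime power $q\neq2$ satisfies $q\leq\phi(q)^2$, whence $n\leq2\phi(n)^2\leq3^{\phi(n)}$ for all $n\geq 1$. Therefore $|w(G)|\leq\prod_i|H_i|\leq3^{m-1}$.
\end{proof}

Not all words are weakly rational; this is deduced in \cite{GS} from a theorem of Lubotzky \cite{Lu}. That $[x,y]$ is weakly rational was proved by Honda \cite{Honda}. Behind his result and that of \cite{GS} lies Burnside's theorem that the class multiplication coefficients are invariant under coprime power maps \cite[Ch.\ XV, Theorem VII]{Bu}. Heus \cite{Heus} showed that the analogous existence statement can fail for elements of finite order in an infinite group.

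The closest earlier work is Lenstra's character-free proof of Honda's theorem \cite{Le}, together with the extension by Chen, Muzychuk and Ponomarenko \cite[\S3]{CMP} of Schur's multiplier theorem \cite[Theorem 23.9]{Wi}, which treats powers of class sums modulo a prime. We know \cite{Le} only through the account in \cite{Ma}, so we cannot compare the proofs line by line, and they may overlap. The congruence in the next lemma is known, and so is the idea of turning a congruence into an equality by taking the prime large, as in Landau's proof \cite{La} that cyclotomic polynomials are irreducible.

What we offer is a short route through these ideas. We apply the count from McKay's proof of Cauchy's theorem \cite{McKay} to a translate $zh^{-1}$ of a central element $z$, which gives each coefficient of $z^p$ at once. Taking for $z$ a sum of commutators then reduces the theorem to one line of algebra, with no decomposition into conjugacy classes.

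\begin{lemma}\label{shift}
Let $G$ be a finite group, $p$ a prime not dividing $|G|$, and $g_1,\dots,g_s$ elements of $G$, not necessarily distinct. If $z=g_1+\dots+g_s$ is central in the group ring $\mathbb F_pG$, then
$$z^p=g_1^p+\dots+g_s^p.$$
\end{lemma}

\begin{proof}
Every element of $G$ has the form $h^p$. The coefficient of $h^p$ in $z^p$ is the coefficient of $1$ in $z^ph^{-p}=(zh^{-1})^p$. It is therefore the number, modulo $p$, of sequences $(i_1,\dots,i_p)$ such that
$$(g_{i_1}h^{-1})(g_{i_2}h^{-1})\cdots(g_{i_p}h^{-1})=1.$$
Since $uv=1$ implies $vu=1$, the cyclic shift permutes these sequences, and the nonconstant ones fall into orbits of length $p$. The constant sequence $(i,\dots,i)$ occurs exactly when $(g_ih^{-1})^p=1$, that is, when $g_i=h$, or equivalently $g_i^p=h^p$. So $h^p$ has the same coefficient in $z^p$ as in $g_1^p+\dots+g_s^p$.
\end{proof}

\begin{theorem}[Guralnick and Shumyatsky]\label{main}
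Let $w=w(x_1,\dots,x_r)$ be a word, let $x_0$ be a new variable, and put $w'=[w,x_0]$. If $w$ is rational, then so is $w'$. If $w$ is weakly rational, then so is $w'$.
\end{theorem}

\begin{proof}
Let $G$ be a finite group and $e$ an integer prime to $|G|$. For $a,g\in G$, let $c(a,g)$ be the number of pairs $(x,y)\in G^2$ with $[a^y,x]=g$. We claim that
\begin{equation}\label{claim}
c(a,g)=c(a^e,g^e)\qquad\text{for all }a,g\in G.
\end{equation}
By Lemma \ref{euclid}, with $n=|G|$ and $M=|G|^2$, it is enough to prove this when $e$ is a prime $p>|G|^2$.

The elements $S(a)=\sum_{x\in G}a^x$ are central in $\mathbb F_pG$, and hence so is
$$\sum_{x,y}[a^y,x]=\sum_y(a^{-1})^y\sum_xa^{yx}=S(a^{-1})S(a).$$
Lemma \ref{shift}, applied to this sum and then to its two factors, gives
$$\sum_{x,y}[a^y,x]^p=S(a^{-1})^pS(a)^p=S(a^{-p})S(a^p)=\sum_{x,y}[(a^p)^y,x].$$
Comparing the coefficients of $g^p$, we find that $c(a,g)\equiv c(a^p,g^p)\pmod p$. Both numbers lie between $0$ and $|G|^2<p$, so they are equal. This proves \eqref{claim}.

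Now count the tuples $(x_0,\dots,x_r,y)$ with $[w(x_1,\dots,x_r)^y,x_0]=g$. For each $y$ there are $N_{w'}(g)$ of them, because $w(x_1,\dots,x_r)^y=w(x_1^y,\dots,x_r^y)$. Sorting them instead by the value $a$ of $w$, we obtain
$$|G|\,N_{w'}(g)=\sum_{a\in G}N_w(a)\,c(a,g).$$
Replace $g$ by $g^e$ and the summation variable $a$ by $a^e$. By \eqref{claim},
$$|G|\,N_{w'}(g^e)=\sum_{a\in G}N_w(a^e)\,c(a,g).$$
If $w$ is rational, the two sums agree term by term. If $w$ is weakly rational, their nonzero terms occur at the same elements $a$, and these terms are positive, so one sum vanishes exactly when the other does.
\end{proof}

\begin{corollary}\label{cor}
For any positive integers $n_1,\dots,n_k$, the word
$$w=[\dots[x_1^{n_1},x_2]^{n_2},\dots,x_k]^{n_k}$$
is rational. If it takes at most $m$ values in a residually finite group $G$, then $|w(G)|\leq3^{m-1}$.
\end{corollary}

\begin{proof}
In a finite group of order prime to $e$, the map $h\mapsto h^e$ carries the $n$th roots of $g$ bijectively onto those of $g^e$. Since $N_{v^n}(g)=\sum_{h^n=g}N_v(h)$, it follows that $v^n$ is rational whenever $v$ is. Starting from the rational word $x_1$ and using this remark and Theorem \ref{main} alternately, we see that $w$ is rational. Lemma \ref{concise} now gives the bound.
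\end{proof}

\end{document}
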